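\documentclass[prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cost}{\mathcal{E}}

\begin{document}

\title{Optimal simulation complexity of open quantum dynamics:\\ Tensor networks versus effective reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reservoir with finite memory can be replaced by a small auxiliary system that follows Lindblad dynamics jointly with the system, or by a matrix product network in the time domain. We determine the worst-case size of both replacements for Gaussian reservoirs with coupling strength $\gamma$, correlation time $T$, minimal timescale $\tau$, and $n$ coupling operators. The error $\epsilon$ is measured in trace norm, uniformly over all control sequences of duration $t$. Let $L=\ln(t/T\epsilon)$ be large. The logarithm of the optimal bond dimension is then of order $(nT/\tau)^{1/3}L^{2/3}$ at any coupling strength. The logarithm of the optimal dimension of the auxiliary system is at most of order $(1+n\gamma T)L$, and this order is attained for $n\ge2$ and $\tau\le1/\gamma\le T$. The bond dimension is thus subpolynomial in $t/\epsilon$, and complete positivity has a superpolynomial price. The subpolynomial bound extends to the super-Ohmic spin-boson model at zero temperature.
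\end{abstract}

\maketitle

\paragraph*{Introduction.}
A small quantum system in contact with a many-body environment is hard to simulate because the environment remembers the system's past. Numerical methods compress this memory in one of two ways. Pseudomode methods~\cite{garraway,tamascelli} introduce an effective reservoir ($ER$) that evolves with the system under a Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) generator. Tensor network methods~\cite{strathearn,pollock} approximate the influence functional in matrix product (MP) form. The cost is set by the dimension $d_{ER}$ in the first case and by the bond dimension $r$ in the second.

Luchnikov, Vintskevich, Ouerdane, and Filippov~\cite{luchnikov} related the two approaches through the timeline reservoir network (TRN). They identified $r$ with $d_{ER}^2$ and estimated
\begin{equation}\label{old}
d_{ER}(\epsilon)=\min_{0<\alpha<1}\frac{\sqrt{1-\alpha}}{\epsilon^{\alpha/2(1-\alpha)}}
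\exp\left[n\gamma T\,\frac{(\gamma\tau)^{\alpha-1}-\alpha}{1-\alpha}\right].
\end{equation}
Their $\epsilon$ is a Frobenius distance between normalized tensors. Their derivation neglects correlations beyond the time $T$ and does not establish complete positivity of the compressed network.

Later work gave rigorous upper bounds for Gaussian baths. Vilkoviskiy and Abanin~\cite{va} obtained $r\sim(\omega_ct)^4/\epsilon^2$ for the Ohmic bath at zero temperature. They left open whether super-Ohmic baths allow subpolynomial scaling, and whether a physical approximation can have the same bond dimension. For a broad range of spectra, polylogarithmically many exponentials or pseudomodes suffice~\cite{thoenniss,coupled,provably}, and physical exponential sums have GKSL realizations~\cite{muller}. Counting modes, however, bounds the dimension only quasipolynomially. Trowbridge~\cite{trowbridge} recently proved a simulation cost $2^{O(\log^3(t/\epsilon))}$ for smooth bosonic baths, a polynomial cost for gapped baths at zero temperature, and a lower bound on the number of modes for gapless fermionic baths. These works include slowly decaying correlations that we do not treat. To our knowledge, none gives a subpolynomial bond dimension or a matching lower bound on $r$ or $d_{ER}$.

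In this work, we prove upper and lower bounds on both quantities for Gaussian reservoirs with finite memory, in terms of the four parameters of Ref.~\cite{luchnikov}. The optimal $d_{ER}$ is polynomial in $t/\epsilon$, whereas the optimal $r$ grows more slowly than any power. We also settle the super-Ohmic question of Ref.~\cite{va}. Complete proofs are in the Supplemental Material.

\paragraph*{Reservoirs with finite memory.}
A finite-dimensional system $S$ with arbitrary Hamiltonian $H_S$ couples to a reservoir through
$H_{\rm int}=\gamma\sum_{i=1}^nA_i\otimes B_i$, where $A_i$ and $B_i$ are Hermitian and $\|A_i\|\le1$. The $B_i$ are linear in free bosonic fields; commuting fields, that is, classical noise, are included. The reservoir starts uncorrelated with $S$, in a stationary centered Gaussian state $\rho_R$. It is described by $g_{ij}(s)=\tr[B_i(s)B_j(0)\rho_R]$, where $B_i(s)$ evolves freely. We say that it has \emph{finite memory} if $g$ extends analytically to a strip, with
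\begin{equation}\label{class}
|g_{ij}(s)|\le e^{-|{\rm Re}\,s|/T}\qquad\text{for }|{\rm Im}\,s|\le\tau,\qquad 0<\tau\le T.
\end{equation}
Correlations then decay on the time scale $T$, and their Fourier transforms on the frequency scale $1/\tau$. An Ohmic bath with a Gaussian cutoff at any nonzero temperature is an example.

A model should reproduce multitime statistics as well as the undriven state of $S$. An \emph{experiment} prepares $S$ together with an arbitrary finite ancilla, applies finitely many instantaneous channels to the pair during $[0,t]$, and outputs their final state. The \emph{error} of a model is the supremum, over all experiments, of the trace norm of the difference between its output and the true output. This is the strategy norm~\cite{gutoski}.

We define $d_{ER}(t,\epsilon)$ as the least dimension of an auxiliary system for which some initial state and some time-independent GKSL generator on $S+ER$ have error at most $\epsilon$.

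\paragraph*{Tensor network representation.}
Put $\mathcal A_i\rho=A_i\rho$, $\mathcal A_{n+i}\rho=\rho A_i$, $\mathcal B_i\rho=-i\gamma B_i\rho$, and $\mathcal B_{n+i}\rho=i\gamma\rho B_i$. In continuous time, the TRN is the tensor
\begin{equation}
\psi(\mu_1,s_1;\dots;\mu_k,s_k)=\tr[\mathcal B_{\mu_k}(s_k)\cdots\mathcal B_{\mu_1}(s_1)\rho_R],\qquad s_1<\dots<s_k .
\end{equation}
The output of an experiment is the Dyson series
\begin{equation}\label{dyson}
\rho_{\rm out}=\sum_{k\ge0}\sum_{\mu}\int_{0<s_1<\dots<s_k<t}\psi(\mu,s)\,O(\mu,s)\,d^ks .
\end{equation}
Here $O(\mu,s)$ is the output with the reservoir disconnected and with $\mathcal A_{\mu_j}$ inserted at each time $s_j$, so $\|O\|_1\le1$. An MP network of bond dimension $r$ replaces $\psi$ by the continuous MP form~\cite{cmps}
\begin{equation}\label{mp}
\langle v_{\rm out}|\Phi(t,s_k)\,b_{\mu_k}(s_k)\,\Phi(s_k,s_{k-1})\cdots b_{\mu_1}(s_1)\,\Phi(s_1,0)|v_{\rm in}\rangle .
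\end{equation}
The $b_\mu(s)$ are bounded $r\times r$ matrices. The propagator $\Phi$ belongs to a linear equation with bounded coefficients and finitely many instantaneous linear maps. No positivity is required. Let $r(t,\epsilon)$ be the least bond dimension with error at most $\epsilon$.

Throughout, $t\ge T$, $\epsilon\le1$, and
\begin{equation}
L=\ln\frac{t}{T\epsilon}\ge L_0 .
\end{equation}
The threshold $L_0$ depends only on $n$, $\gamma T$, and $T/\tau$. The symbols $c$ and $C$ denote positive absolute constants.

\paragraph*{Dimension of the effective reservoir.}
The first result replaces Eq.~\eqref{old}.

\begin{theorem}\label{t1}
(a) Every reservoir with finite memory satisfies
\begin{equation}
\ln d_{ER}(t,\epsilon)\le C(1+n\gamma T)\,L .
\end{equation}
(b) Let $n\ge2$ and $\gamma\tau\le1$. There is a reservoir with finite memory, coupled to $n$ qubits, such that for all $\epsilon\le1/25$ and $t\ge TL$,
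\begin{equation}
\ln d_{ER}(t,\epsilon)\ge c\,n\min\{\gamma T,(\gamma T)^2\}\,L .
\end{equation}
\end{theorem}

For $n\ge2$ and $\tau\le1/\gamma\le T$, the worst case is therefore $d_{ER}=(t/T\epsilon)^{\Theta(n\gamma T)}$. The combination $n\gamma T$ found in Ref.~\cite{luchnikov} is the exponent of a power law, and $\tau$ drops out of that exponent.

The model in part (a) is a delay line of damped oscillators, restricted to the Fock states that a bounded coupling can populate. Part (b) uses one noise channel that is a sum of weak echoes of another. A small change in the past control can then be undone in the future, so the discarded part of the environment can hold no record of it. A long chain of small changes shows that it holds no record of large changes either. The auxiliary system must store them all.

\paragraph*{MP approximation of the TRN.}
A network that need not be completely positive can be much smaller.

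\begin{theorem}\label{t2}
(a) Every reservoir with finite memory satisfies
\begin{equation}
\ln r(t,\epsilon)\le42\,(nT/\tau)^{1/3}L^{2/3}.
\end{equation}
(b) For all $n\ge1$, $\gamma>0$, and $\tau\le T$, there is a reservoir with finite memory, coupled to $n$ qubits, such that for all $\epsilon\le1/25$ and $t\ge TL$,
\begin{equation}
\ln r(t,\epsilon)\ge c\,(nT/\tau)^{1/3}L^{2/3}.
\end{equation}
\end{theorem}

The coupling strength enters only through $L_0$. The exponent $2/3$ has a thermodynamic origin. The bond space records the Wick contractions that are open at a given time. A contraction of age $s$ and frequency $\omega$ is suppressed by an ``energy'' $s/T+|\omega|\tau$, so the density of one-particle states is linear in energy. Only total energies of order $L$ matter, and the entropy of this Bose gas is of order $(nT/\tau)^{1/3}L^{2/3}$.

The same method handles some power-law correlations.

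\begin{theorem}\label{t3}
Let $n=1$ and $g(s)=(1+i\omega_cs)^{-2-\sigma}$ with $\sigma>0$. This is the zero-temperature bath with spectral density proportional to $\omega^{1+\sigma}e^{-\omega/\omega_c}$. For $\omega_ct\ge1$, $\epsilon\le1$, and $\omega_ct/\epsilon$ above a threshold depending on $\sigma$ and $\gamma/\omega_c$,
\begin{equation}
\ln r(t,\epsilon)\le C_\sigma\ln^{2/3}(\omega_ct/\epsilon).
\end{equation}
\end{theorem}

\paragraph*{Discussion.}
Letting $\alpha\to0$ in Eq.~\eqref{old} gives $d_{ER}\le e^{nT/\tau}$ for every $\epsilon$. Theorem~\ref{t1}(b) shows that this cannot hold when $\epsilon$ bounds the error of multitime statistics. The exponentially small tails of $g$ make both $d_{ER}$ and $r$ grow without bound, even at fixed $\epsilon$ as $t\to\infty$.

The identification $r=d_{ER}^2$ fails as well. For the reservoir of Theorem~\ref{t1}(b), Theorem~\ref{t2}(a) gives
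\begin{equation}
\ln d_{ER}\ge c'\,(\ln r)^{3/2},
\end{equation}
with $c'>0$ independent of $t$ and $\epsilon$. No polynomial in $r$ bounds $d_{ER}$. For reservoirs with finite memory, this answers the second question of Ref.~\cite{va} in the negative. Separations between linear and completely positive representations are known for exact descriptions of mixed states and stochastic processes~\cite{cuevas,fanizza}. The present one holds at constant error for a single stationary Gaussian reservoir.

The Gaussian hypothesis is what makes $T$ a measure of memory. If $B_1$ and $B_2$ are independent classical noises and $B_3(s)=B_1(s-\Delta)B_2(s)$, all pair correlations are independent of $\Delta$. A three-point function nevertheless spans the arbitrary delay $\Delta$.

Our bounds are asymptotic, and the constants are not optimized. The lower bounds are worst-case statements and use fast controls, so a particular bath or protocol may be cheaper. We have not determined the worst-case $d_{ER}$ for $n=1$, nor its sharp dependence on $\gamma T$ when $\gamma T\ll1$. The Ohmic bath at zero temperature is not covered.

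\paragraph*{Conclusion.}
Open dynamics in a Gaussian reservoir with finite memory has two different simulation complexities. A physical effective reservoir needs, in the worst case, a number of qubits proportional to $\ln(t/T\epsilon)$. For a tensor network, the logarithm of the bond dimension grows only as the $2/3$ power of that quantity. Both scalings are optimal.

\section*{Supplemental Material}

We set $T=1$, so that $t\le e^L$ and $\epsilon\ge e^{-L}$. Inequalities are asserted for $L\ge L_0$.

\subsection*{A. Diagrammatic expansion}

By Wick's theorem, $\psi$ is a sum over pairings. We call a pair $\alpha=(\mu,s;\nu,s')$ with $s>s'$ an \emph{arc}. Its weight is
$D(\alpha)=\tr[\mathcal B_\mu(s)\mathcal B_\nu(s')\rho_R]$. Each of the $4n^2$ components of $D$ equals $\pm\gamma^2g_{ij}(s-s')$ or $\pm\gamma^2g_{ji}(s'-s)$. Equation~\eqref{dyson} becomes an absolutely convergent sum over diagrams,
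\begin{equation}\label{diag}
\rho_{\rm out}=\sum_{k\ge0}\frac1{k!}\int d\alpha_1\cdots d\alpha_k\,D(\alpha_1)\cdots D(\alpha_k)\,O(\alpha_1,\dots,\alpha_k),
\end{equation}
where $\int d\alpha$ includes the sum over indices. The \emph{mass} of a kernel $\Delta$ is $\|\Delta\|=\int|\Delta(\alpha)|\,d\alpha$. The next lemma is the stability bound of Refs.~\cite{mascherpa,liulu}, extended to allow insertions.

\begin{lemma}\label{l1}
Let $D$ come from a Gaussian reservoir, stationary or not, and let $\Delta$ be any integrable kernel. Replacing $D$ by $D+\Delta$ changes the sum~\eqref{diag} by at most $e^{\|\Delta\|}-1$ in trace norm. With any fixed additional insertions of the maps $\mathcal A_\mu$, the sum with kernel $D+\Delta$ has trace norm at most $e^{\|\Delta\|}$.
\end{lemma}

\begin{proof}
Expand in $\Delta$ and fix the $\Delta$-arcs. Summing over the $D$-arcs restores the exact evolution of system and reservoir, interrupted by maps $\mathcal A_\mu$. All these maps are contractions in trace norm. The term of order $k$ in $\Delta$ therefore has norm at most $\|\Delta\|^k/k!$.
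\end{proof}

\subsection*{B. Construction of the effective reservoir: Theorem~\ref{t1}(a)}

\emph{Delay line.} Put $\delta=e^{-10L}$, $N=\lceil20L/\delta\rceil$, and $X=N\delta\le21L$. Let
$\eta=2n\sum_{k\ge N}e^{-k\delta}\le4ne^{-10L}$. Define $n\times n$ matrices $G_k=g(k\delta)+\eta\,\delta_{k0}\openone$ for $|k|<N$, and $G_k=0$ otherwise.

The series $\sum_{k\in\mathbb Z}g(k\delta)e^{-ik\vartheta}$ is positive semidefinite, and its terms with $|k|\ge N$ have total norm at most $\eta$. Hence $\sum_kG_ke^{-ik\vartheta}\ge0$. The matrix Fej\'er-Riesz theorem~\cite{rosenblum} states that such a trigonometric polynomial equals $F^\dagger F$ for some $F=\sum_{m=0}^{N-1}F_me^{im\vartheta}$. Stack the $i$th columns of the $F_m$ into a vector $f_i\in\mathbb C^N\otimes\mathbb C^n$, and let $\mathsf S$ be the nilpotent shift $m\to m+1$. Then $\langle f_i,\mathsf S^kf_j\rangle=(G_k)_{ij}$ for $k\ge0$, and $\|f_i\|^2\le2$.

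Set $K=(1-\mathsf S)/\delta$, so that $K+K^\dagger\ge0$, and write $f_i(s)=e^{-Ks}f_i$. We have $e^{-Ks}=\mathbb E\,\mathsf S^{k}$, where $k$ is Poisson with mean $s/\delta$. Cauchy's estimate gives $|g_{ij}'|\le1/\tau$ on the real axis, so
\begin{equation}\label{fit}
|\langle f_i,f_j(s)\rangle-g_{ij}(s)|\le\eta+e^{-X}+\sqrt{s\delta}/\tau .
\end{equation}
Moreover,
\begin{equation}\label{decay}
\|e^{-Ks}\|\le{\rm Prob}(k<N)\le\mathbb E\,e^{1-k/N}\le e^{1-s/2X}.
\end{equation}

Take $Nn$ oscillators in the vacuum. Their Hamiltonian is the second quantization of $(K-K^\dagger)/2i$. Their jump operators are $a(\ell_m)$, where $\sum_m|\ell_m\rangle\langle\ell_m|=K+K^\dagger$. They couple to $S$ through $B_i=a(f_i)+a^\dagger(f_i)$. This GKSL model is the reduction of a Hamiltonian Gaussian model in the vacuum, whose one-particle evolution compresses to $e^{-Ks}$~\cite{tamascelli,coupled}. Its correlation function is $\langle f_i,f_j(s)\rangle$ for $s\ge0$. By Eq.~\eqref{fit}, its kernel differs from $D$ by a mass at most $e^{-2L}$. Lemma~\ref{l1} bounds its error by $2e^{-2L}$.

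\emph{Moment bound.} Define
\begin{equation}
W=\frac1{Nn}+\sum_i\int_0^\infty|f_i(s)\rangle\langle f_i(s)|\,e^{s/2X}ds,\qquad
\lambda=\gamma+\frac1n,\qquad Z=1+(\lambda W)^{-1}.
\end{equation}
Equation~\eqref{decay} gives $\tr W\le1+30nX$. Let $z_m$ be the eigenvalues of $Z$, let $a_m$ be the corresponding modes, and put $H_Z=\sum_m(\ln z_m)a_m^\dagger a_m$. We claim that in every experiment and at every time $u\le t$,
\begin{equation}\label{moment}
\langle e^{H_Z}\rangle\le e^{2n\gamma X}.
\end{equation}

Purify the experiment, and let $\Psi$ be the state of the Hamiltonian model at time $u$. Commute annihilation operators through the Dyson series until they reach the vacuum. This is the pull-through formula~\cite{bfs}; related moment bounds appear in Refs.~\cite{trivedi,trowbridge}. It gives
\begin{equation}
a(v_1)\cdots a(v_k)\Psi=(-i\gamma)^k\sum_{i_1,\dots,i_k}\int_{[0,u]^k}\prod_{j=1}^k\langle v_j,f_{i_j}(s_j)\rangle\,\Psi_{i,s}\,d^ks ,
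\end{equation}
where $\Psi_{i,s}$ is the evolved state with $A_{i_j}$ inserted at the times $u-s_j$. In particular $\|\Psi_{i,s}\|\le1$. Normal ordering gives
\begin{equation}
\langle e^{H_Z}\rangle=\sum_k\frac1{k!}\sum_{m_1,\dots,m_k}\prod_j(z_{m_j}-1)\,\|a_{m_1}\cdots a_{m_k}\Psi\|^2 .
\end{equation}
Consider the map $\mathcal Gx=\sum_i\int_0^ux_i(s)e^{s/4X}(Z-1)^{1/2}f_i(s)\,ds$ on $L^2([0,u];\mathbb C^n)$. It obeys
$\mathcal G\mathcal G^\dagger\le(Z-1)^{1/2}W(Z-1)^{1/2}=1/\lambda$.
The inner sum above is $\gamma^{2k}$ times the squared norm of $\mathcal G^{\otimes k}$ applied to the function $\prod_je^{-s_j/4X}\,\Psi_{i,s}$. That function has squared norm at most $(2nX)^k$. The inner sum is thus at most $(2nX\gamma^2/\lambda)^k\le(2n\gamma X)^k$, which proves Eq.~\eqref{moment}.

\emph{Truncation.} Let $P$ project onto $H_Z\le E$. Replace the oscillator Hamiltonian, each $B_i$, and each jump operator $Y$ by its compression $PYP$. The resulting GKSL generator $\mathcal L_P$ is bounded, and the evolution stays in the range of $P$. That range has dimension
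\begin{equation}\label{dim}
d\le e^E\tr e^{-H_Z}=e^E\det(1+\lambda W)\le\exp[E+\lambda(1+30nX)].
\end{equation}

The bounds on $W$ give $e^{-L}\le\ln z_m\le11L$. Apart from the common term $-i[H_S,\cdot]$, the untruncated generator $\mathcal L$ is a sum of at most $e^{CL}$ terms $Y\rho Y'^\dagger$. Each $Y$ or $Y'$ is at most quadratic in the modes, changes $H_Z$ by at most $11L$, and satisfies $\|Y(1+H_Z)^{-1}\|\le e^{CL}$. In $\mathcal L_P$, each factor other than the identity is replaced by its compression. This includes $a^\dagger(\ell_m)a(\ell_m)$, because $a(\ell_m)$ preserves the range of $P$.

Let $Q$ project onto $H_Z>E-11L$. Then $Y-PYP=(Y-PYP)Q$. For the untruncated state $\rho$, the Cauchy-Schwarz inequality and Eq.~\eqref{moment} give
\begin{equation}
\|(\mathcal L-\mathcal L_P)\rho\|_1\le e^{CL}\,\|(1+H_Z)Q\rho^{1/2}\|_2\,\|(1+H_Z)\rho^{1/2}\|_2\le e^{C'L+2n\gamma X-E/4},
\end{equation}
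with another absolute constant $C'$. The evolution under $\mathcal L_P$ and the controls is contractive. By Duhamel's formula, the truncation error is at most $t$ times this bound. Choosing $E=C(1+n\gamma)L$ with $C$ large makes it at most $e^{-2L}$. The total error is below $e^{-L}$, and Eq.~\eqref{dim} proves Theorem~\ref{t1}(a). \qed

\subsection*{C. Construction of the MP network: Theorem~\ref{t2}(a)}

We record the open arcs in the bond space, as in hierarchical equations of motion~\cite{tanimura,va}. The main difficulty is that truncating such a hierarchy can amplify errors over long times. We control this by inclusion-exclusion, in the spirit of the cluster expansion of Ref.~\cite{hastings}.

Suppose that $D$ is split into a sum of labeled pieces, so that arcs carry labels. Suppose also that each arc is either dropped or assigned to a \emph{family}. An arc is \emph{open} between its endpoints. While open, it has a current cost between $0$ and a number $\cost(\alpha)$. Arcs of family $f$ are shorter than $X_f$. For each family, cut $[0,t]$ into \emph{blocks} of length $X_f$, the last of which may be shorter. For a block $I$, let $\Omega_I$ be the set of arcs of its family that have an endpoint in $I$.

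\begin{lemma}\label{l2}
Assume that there are at most $4e^L$ blocks in total, that the dropped arcs have mass at most $e^{-3L/2}$, and that every block satisfies
\begin{equation}\label{blockmass}
\int_{\Omega_I}|D(\alpha)|\,e^{\cost(\alpha)/2}\,d\alpha\le L/2 .
\end{equation}
Keep only the diagrams in which, at all times, the open arcs of each family have total current cost at most $E=16L$. The error is then at most $e^{-L}$.
\end{lemma}

\begin{proof}
Call a block \emph{bad} if the constraint of its family fails at some time in it. An arc of that family that is open during $I$ belongs to $\Omega_I$, and each arc belongs to at most two sets $\Omega_I$. Write
\begin{equation}
\mathbf 1[\text{no block is bad}]=\sum_{\mathcal I}(-1)^{|\mathcal I|}\,\mathbf 1[\text{all blocks in $\mathcal I$ are bad}],
\end{equation}
where $\mathcal I$ runs over sets of blocks. By Lemma~\ref{l1}, the empty set reproduces the true output to within $2e^{-3L/2}$.

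Fix a nonempty $\mathcal I$ and put $\Omega=\bigcup_{I\in\mathcal I}\Omega_I$. The indicator depends only on the arcs in $\Omega$. It vanishes unless their costs $\cost(\alpha)$ sum to at least $E|\mathcal I|/2$, so it is at most
$\exp[\sum_{\alpha\in\Omega}\cost(\alpha)/2-4L|\mathcal I|]$.

Fix the arcs in $\Omega$ and sum over all others. The remaining kernel differs from $D$ by a mass at most $L|\mathcal I|/2+e^{-3L/2}$. By Lemma~\ref{l1}, this sum has norm at most $2e^{L|\mathcal I|/2}$. Now sum over the arcs in $\Omega$ in absolute value. By Eq.~\eqref{blockmass}, this contributes a factor at most $e^{L|\mathcal I|/2-4L|\mathcal I|}$. The term of $\mathcal I$ therefore has norm at most $2e^{-3L|\mathcal I|}$. The total error is at most
$2e^{-3L/2}+2[(1+e^{-3L})^{4e^L}-1]\le e^{-L}$.
\end{proof}

\emph{Labels.} For an arc, write $s'=\lfloor s'\rfloor+(1+\cos\vartheta)/2$ and $u=s-\lfloor s'\rfloor$. As a function of $\vartheta$ at fixed $u$, each component of $D$ is even, periodic, and analytic for $|{\rm Im}\,\vartheta|\le\tau$. Equation~\eqref{class} bounds it there by $4\gamma^2e^{-u}$, since $\tfrac12\sinh\tau\le\tau$ and $e^{(1+\cosh1)/2}<4$. Expand it as
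\begin{equation}\label{cheb}
D_{\mu\nu}=\sum_{a\ge0}c_{\mu\nu,a}(u)\cos a\vartheta .
\end{equation}
Let $D^{(b)}$ collect the terms with $\lfloor\tau a\rfloor=b$, and label arcs by this \emph{band} $b$. Parseval's identity on the lines ${\rm Im}\,\vartheta=\pm\tau$ bounds the root mean square of $D^{(b)}_{\mu\nu}$ over $\vartheta$ by $4\sqrt2\,\gamma^2e^{-u-b}$. Its absolute integral over the unit interval containing $s'$ is therefore at most $9\gamma^2e^{-u-b}$.

Let $p=\lfloor s\rfloor-\lfloor s'\rfloor$ be the \emph{span} of the arc. The arcs of span $p$ and band $b$ that start in a given unit interval have mass at most
\begin{equation}\label{cell}
36\,n^2\gamma^2e^{-p-b}.
\end{equation}
The \emph{age} $q$ of an open arc is the number of integer times it has crossed. Its current cost is $1+q+b$, and $\cost=1+p+b$.

Let $X_1=\lceil\sqrt L\rceil$ and $X_2=\lceil3L\rceil$. Family 1 consists of the arcs with $p<X_1$, and family 2 of those with $X_1\le p<X_2$. All other arcs are dropped. By Eq.~\eqref{cell}, the dropped mass is at most $Cn^2\gamma^2e^{-2L}$. The integral in Eq.~\eqref{blockmass} is at most $Cn^2\gamma^2X_1$ for family 1 and $Cn^2\gamma^2X_2e^{-X_1/2}$ for family 2. Both are $o(L)$, so Lemma~\ref{l2} applies.

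\emph{Network.} For each family, take as a basis the occupation patterns of the labels $(\nu,q,a)$ with total current cost at most $E$. The bond space is the tensor product of the two resulting spaces. The matrix $b_\mu(s)$ is a sum of two kinds of terms:
\begin{itemize}
\item It adds a label $(\mu,0,a)$ to either family, with amplitude $\cos a\vartheta(s)$.
\item It removes a label $(\nu,q,a)$, provided $q$ is an allowed span for its family. The amplitude is $c_{\mu\nu,a}(s-\lfloor s\rfloor+q)$ times the occupation number.
\end{itemize}
The propagator $\Phi$ raises all ages by one at integer times and is otherwise trivial. Patterns that exceed the budget are mapped to zero, and both boundary vectors are the empty pattern. The cost depends on $a$ only through its band. Hence this network generates exactly the diagrams kept in Lemma~\ref{l2}.

\emph{Counting.} For every $\beta>0$, the number $r_f$ of patterns in one family obeys
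\begin{equation}\label{count}
\ln r_f\le\beta E+\sum_{\rm labels}\sum_{k\ge1}\frac{e^{-\beta k\,{\rm cost}}}{k}.
\end{equation}
Each band contains at most $2/\tau$ values of $a$. The double sum is therefore at most
\begin{equation}
\frac{4n}{\tau}\sum_{k\ge1}\frac{e^{-\beta k}}{k(1-e^{-\beta k})^2}\le\frac{4n\zeta(3)}{\tau\beta^2}.
\end{equation}
The choice $\beta=(n/\tau L)^{1/3}$ gives $\ln r_f\le21(n/\tau)^{1/3}L^{2/3}$. There are two families, which proves Theorem~\ref{t2}(a). \qed

\subsection*{D. Super-Ohmic bath: Theorem~\ref{t3}}

In this section $\omega_c=1$, $L=\ln(t/\epsilon)$, and constants may depend on $\sigma$. We use the dyadic splitting familiar from fast multipole methods~\cite{fmm}. Put $p_j=\lfloor s/2^j\rfloor-\lfloor s'/2^j\rfloor$. The \emph{scale} of an arc is the least $j\ge0$ with $p_{j+1}\le1$. Then $p_j\le3$, and $p_j\ge2$ unless $j=0$. Whether an arc has scale $j$ depends only on the cells of length $2^j$ that contain its endpoints.

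Expand an arc of scale $j$ as in Eq.~\eqref{cheb}, on the cell of length $2^j$ containing $s'$. For $|{\rm Im}\,\vartheta|\le1/2$, the complex lag $z=s-s'$ avoids the branch cuts and satisfies $|1\pm iz|\ge2^{j-1}$. Hence $|c_{\mu\nu,a}|\le C\gamma^22^{-(2+\sigma)j}e^{-a/2}$. The arcs of scale $j$ and degree $a$ that start in one cell have mass at most $C\gamma^22^{-\sigma j}e^{-a/2}$. Give each the constant cost $\cost=1+(\sigma j+a)/2$.

Set $J_0=0$ and $J_{f+1}=J_f+1+\lfloor\sigma J_f/2\rfloor$. Family $f$ consists of the scales $J_f\le j<J_{f+1}$, with $X_f=2^{J_{f+1}+1}$. Only scales $j\le2L$ occur, and no arc is dropped. Arcs of scale $j$ in $\Omega_I$ start in at most $8\cdot2^{\sigma j/2}$ cells. The integral in Eq.~\eqref{blockmass} is thus at most
\begin{equation}
C\gamma^2\sum_{j,a\ge0}2^{-\sigma j/2}e^{\sigma j/4}e^{-a/4}\le C'\gamma^2 ,
\end{equation}
and Lemma~\ref{l2} applies.

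Build the network as in Sec.~C, with labels $(\nu,j,q,a)$. The age $q\le3$ now counts crossed boundaries of cells of length $2^j$. With $m=1+J_f$, Eq.~\eqref{count} gives
\begin{equation}
\ln r_f\le16\beta L+C(m/\beta)e^{-c\beta m}.
\end{equation}
The choice $\beta=(m/L)^{1/2}$ bounds this by $C(mL)^{1/2}$. The choice $\beta=(mL)^{-1/4}$, together with $e^{-x}\le2/x^2$, bounds it by $CL^{3/4}m^{-1/4}$. Use the first bound for $m\le L^{1/3}$ and the second otherwise. Since $m$ grows geometrically with $f$, we obtain $\sum_f\ln r_f\le CL^{2/3}$. \qed

\subsection*{E. Interferometric tests and their repetition}

For the lower bounds, $S$ consists of $n$ qubits, $H_S=0$, $A_i=\sigma_z^{(i)}$, and the $B_i$ are classical Gaussian noises $\xi_i(s)$. A \emph{drive} is a function $y$ on a time window with values in $[-1,1]^n$. Define
\begin{equation}
\varphi(y)=\gamma\sum_i\int y_i(s)\xi_i(s)\,ds,\qquad\|y\|_*^2=\mathbb E\,\varphi(y)^2 .
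\end{equation}
A piecewise constant drive with values $\pm1$ is implemented by spin flips, and the qubits acquire the phase $e^{-i\varphi(y)}$. The qubits are reset to $|0\dots0\rangle$ at the start of the window and are flipped back at its end.

A \emph{test} prepares a register in a superposition, implements the drive $y_x$ in branch $x$, and measures a $\pm1$-valued observable of the register. Interference between branches is also used to witness memory dimension in Ref.~\cite{pseudocontrol}. In the true reservoir, the coherence between branches $x$ and $x'$ is multiplied by
\begin{equation}\label{coh}
\exp(-\|y_x-y_{x'}\|_*^2/2).
\end{equation}

Every drive, including the zero drive, is a weak limit of piecewise constant drives with values $\pm1$. Since $g$ is continuous, the convergence also holds in $\|\cdot\|_*$. Each window below is cut at a time labeled $0$, and only finitely many past and future drives occur. We fix one such implementation for each of them, returning the qubits to $|0\dots0\rangle$ at the cut. We take the implementations accurate enough that the resulting changes in Eq.~\eqref{coh} are negligible.

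We will use one elementary inequality. Let $y$ be a step function with values $x_k$ on adjacent intervals of length $\ell$, and let $\chi$ have Fourier transform $\hat\chi\ge0$. Restricting the Fourier integral to $|\omega|\le\pi/\ell$ gives
\begin{equation}\label{step}
\iint y(s)\chi(s-s')y(s')\,ds\,ds'\ge\frac{4\ell}{\pi^2}\min_{|\omega|\le\pi/\ell}\hat\chi(\omega)\sum_kx_k^2 .
\end{equation}

Say that a model \emph{fails} a test if its expectation value differs from the true one by at least $e^{-L/20}$.

\begin{lemma}\label{l3}
Let $\epsilon\le1/25$ and $t\ge L$, and consider tests on a window of length at most $L$. A model has error larger than $\epsilon$ in each of the following cases.

(i) It is an effective reservoir that fails some test from every initial state.

(ii) It is an MP network, and there is a fixed list of at most $e^{L/20}$ tests such that it fails one of them for every position of the window and every pair of boundary vectors at the ends of the window.
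\end{lemma}

\begin{proof}
If $\epsilon\le e^{-L/2}$, one failed test suffices. Otherwise $t\ge e^{L/2}$, and we can place $k\ge e^{L/3}$ windows separated by gaps of length $3L$.

In case (i), run in each window a test that fails for the state of $ER$ conditioned on the earlier outcomes. In case (ii), draw a test uniformly from the list and record its label. In both cases, reverse the measured sign with probability $1/4$. Let $o_j$ be the record of window $j$.

Let $\mathsf P$ be the law of $(o_1,\dots,o_k)$ when the noises in different windows are made independent. The noise in the gaps does not affect the records, and the correlations between windows have mass at most $4n^2\gamma^2te^{-3L}$. By Lemma~\ref{l1}, $\mathsf P$ is within $o(1)$ of the true law in $\ell^1$. Let $\mathsf Q$ be the model's weights, which may be complex in case (ii). If the model's error is at most $\epsilon$, then
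$\epsilon':=\|\mathsf Q-\mathsf P\|_1\le1/25+o(1)$.

Put $q=e^{-L/20}/4$. All conditional probabilities under $\mathsf P$ are at least $q$. Moreover, for every history with $\mathsf Q(o_{<j})\ne0$, some outcome $o$ satisfies
\begin{equation}\label{rel}
\left|\frac{\mathsf Q(o\,|\,o_{<j})}{\mathsf P(o\,|\,o_{<j})}-1\right|\ge q .
\end{equation}
This follows from the failed test, whose deviation the random sign halves. In case (ii), the history fixes one boundary vector, and the sum over later records fixes the other.

Under $\mathsf P$, the ratios $M_j=\mathsf Q(o_{\le j})/\mathsf P(o_{\le j})$ form a martingale with $\mathbb E|M_k-1|=\epsilon'$. Doob's inequality gives
$\mathsf P(\max_j|M_j-1|\ge1/2)\le2\epsilon'$.
Burkholder's inequality~\cite{burkholder} states that the square function of a real martingale with $L^1$ norm at most $m$ exceeds $\lambda$ with probability at most $3m/\lambda$. Applied to the real and imaginary parts of $M_j-1$, it gives
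$\mathsf P(\sum_j|M_j-M_{j-1}|^2>1)\le9\epsilon'$.

In each window, designate an outcome satisfying Eq.~\eqref{rel}, or any outcome if $M_{j-1}=0$. The number of designated outcomes that occur stochastically dominates a binomial variable with parameters $k$ and $q$. It is therefore at least $kq/2$ with probability at least $1/2$. If also $\max_j|M_j-1|<1/2$, then $\sum_j|M_j-M_{j-1}|^2\ge kq^3/8>1$. Hence $1/2\le11\epsilon'$, a contradiction.
\end{proof}

\subsection*{F. Lower bound on the effective reservoir: Theorem~\ref{t1}(b)}

\emph{Reservoir.} Let $\mathcal P=\{2,4,8,\dots\}$ and $\ell=\min\{1,1/\gamma\}$, so that $\tau\le\ell$. Let $\xi_1$ have correlation function $\chi(s)=\frac14e^{-s^2/\ell^2}$, and put
\begin{equation}
\xi_2(s)=\sum_{p\in\mathcal P}8^{-p}\,\xi_1(s-p).
\end{equation}
In the strip, $|\chi(s)|\le\frac14e^{5/4}e^{-|{\rm Re}\,s|}$. Since $\sum_{p\in\mathcal P}(e/8)^p<1$, Eq.~\eqref{class} holds. Take $\lfloor n/2\rfloor$ independent copies of this pair, and set any leftover channel to zero.

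\emph{Drives.} Let $p$ be the largest element of $\mathcal P$ with $p\le L/180$. Put $\theta=8^{-p}$, so that $\theta^4\ge e^{-L/20}$. The window is $[-p/2,p]$.

On the first channel of each pair, place $\lfloor p/2\ell\rfloor$ adjacent unit pulses of length $\ell$ in $[-p/2,0]$. Call all these pulses $y_1,\dots,y_N$, where $N=\lfloor n/2\rfloor\lfloor p/2\ell\rfloor$. Then $\|y_k\|_*\le1/2$. For $x\in\{0,1\}^N$, put $y_x=\sum_kx_ky_k$. Equation~\eqref{step} gives
\begin{equation}\label{sep}
\|y_x-y_{x'}\|_*^2\ge\kappa\,|x-x'|^2,\qquad\kappa=c\,(\gamma\ell)^2\le1 .
\end{equation}

Define a drive $z_k$ on the same pair as $y_k$. It equals $y_k(s-p)$ on the second channel and
$-\sum_{p'\in\mathcal P,\,p'<p}8^{-p'}y_k(s-p+p')$ on the first. Because $p'\le p/2$, it is supported in the future interval $[0,p]$. In $\varphi(z_k)$, the echoes with $p'<p$ cancel, the echo $p$ gives $\theta\varphi(y_k)$, and all other echoes have $p'\ge2p$. Therefore
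\begin{equation}\label{undo}
\|z_k-\theta y_k\|_*\le\theta^2 .
\end{equation}

\emph{A small model fails a test.} Consider an effective reservoir of dimension $d$ in any initial state, and suppose that it fails no test. Let $\mathcal M$ be the Hilbert space of $S+ER$. Purify the initial state, and fix a Stinespring isometry for each interval between the switching times of all the drives involved. A past drive $y$ then produces a unit vector $\Psi(y)\in\mathcal M\otimes\mathcal H_<$. A future drive $z$ acts as an isometry $V(z):\mathcal M\to\mathcal M\otimes\mathcal H_>$. Here $\mathcal H_<$ and $\mathcal H_>$ are the discarded spaces. The coherences of the register are the overlaps of the vectors $V(z)\Psi(y)$.

Reach each $y_x$ from $0$ by raising its pulses one after another in steps of $\theta$. This takes at most $N/\theta$ steps. For a step $y\to y+\theta y_k$, consider a test with two branches. One has past drive $y+\theta y_k$ and future drive $0$. The other has past drive $y$ and future drive $z_k$. Measure $\sigma_x$ on the register. By Eqs.~\eqref{coh} and~\eqref{undo}, the true expectation is at least $1-\theta^4$. The model does not fail, so its expectation is at least $1-2\theta^4$, and
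\begin{equation}
\|V(0)\Psi(y+\theta y_k)-V(z_k)\Psi(y)\|\le2\theta^2 .
\end{equation}
Applying $V(0)^\dagger$ gives
\begin{equation}
\|\Psi(y+\theta y_k)-(C_k\otimes\openone)\Psi(y)\|\le2\theta^2,\qquad C_k=V(0)^\dagger V(z_k).
\end{equation}
Each $C_k$ is a contraction on $\mathcal M$ alone, so the errors of successive steps add. Every $\Psi(y_x)$ thus lies within $2N\theta\le1/2$ of the subspace
\begin{equation}
\{(Y\otimes\openone)\Psi(0):Y\text{ an operator on }\mathcal M\},
\end{equation}
whose dimension is at most $(2^nd)^2$.

Now prepare a register in the uniform superposition of all $x$, with past drive $y_x$ and future drive $0$ in branch $x$. In the model, the joint state is within $1/2$ of a vector of Schmidt rank at most $(2^nd)^2$. Hence some projector $\Pi$ on the register, of rank at most $(2^nd)^2$, has probability at least $3/4$.

For the true register state, the largest eigenvalue is at most the largest row sum. By Eqs.~\eqref{coh} and~\eqref{sep}, this is at most $[(1+e^{-\kappa/2})/2]^N\le e^{-\kappa N/5}$. If $(2^nd)^2\le e^{\kappa N/5}/4$, the true probability of $\Pi$ is at most $1/4$. The model then fails the test that measures $2\Pi-1$, a contradiction.

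By Lemma~\ref{l3}(i), a model with error at most $\epsilon$ must therefore satisfy $(2^nd)^2>e^{\kappa N/5}/4$. Since $p\ge L/360$, we have
$\kappa N\ge c\,n\gamma^2\ell L=c\,n\min\{\gamma,\gamma^2\}L$.
This proves Theorem~\ref{t1}(b). The argument applies equally to time-dependent GKSL generators. \qed

\subsection*{G. Lower bound on the bond dimension: Theorem~\ref{t2}(b)}

\emph{Reservoir.} Take $n$ independent noises, each with correlation function
\begin{equation}
g(s)=\chi(s)+\sum_{p\in\mathcal P}8^{-p}[\chi(s-p)+\chi(s+p)],\qquad
\chi(s)=\frac{e^{-s^2}}{8(1+s^2/4\tau^2)} .
\end{equation}
The transform $\hat\chi$ is a positive multiple of the convolution of a Gaussian with $e^{-2\tau|\omega|}$. Hence $\hat\chi(\omega)\ge c_\tau e^{-2\tau|\omega|}$ for some $c_\tau>0$, and $\hat g\ge0$. In the strip, $|\chi(s)|\le\frac12e^{-({\rm Re}\,s)^2}\le\frac12e^{1/4}e^{-|{\rm Re}\,s|}$, and Eq.~\eqref{class} follows.

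\emph{Drives.} Let $p$ be the largest element of $\mathcal P$ with $128np^3/\tau\le L/20$. The window is $[-p,p]$. On each channel, tile $[-5p/8,-3p/8]$ with $\lceil p^2/\tau\rceil$ unit pulses of equal length $\ell$, so that $\ell\ge\tau/8p$. This gives $N=n\lceil p^2/\tau\rceil$ past pulses $y_k$, with $64pN\le L/20$.

Consider the matrix $H_{kl}=\mathbb E[\varphi(y_k)\,\varphi(y_l(\cdot-p))]$. It involves lags in $[3p/4,5p/4]$. By Eq.~\eqref{step}, the echo $p$ contributes a positive matrix whose smallest eigenvalue is at least $c\,c_\tau\gamma^2\ell\,8^{-p}e^{-16\pi p}$. All other terms of $g$ together contribute a matrix of norm at most $C\gamma^2Ne^{-p^2/16}$. The smallest singular value of $H$ is therefore at least $e^{-60p}$.

Put $h=e^{-61p}$ and $z_l=h\sum_k(H^{-1})_{kl}\,y_k(\cdot-p)$. Then $\mathbb E[\varphi(y_k)\varphi(z_l)]=h\,\delta_{kl}$. For $x,x'\in\{0,1\}^N$, define $y_x=\sum_kx_ky_k$ and $z_{x'}=\sum_lx'_lz_l$. Both are admissible drives, since $\sqrt Ne^{-p}\le1$.

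\emph{Rank.} The test $(x,x')$ has the drive $y_x+z_{x'}$ in one branch and $0$ in the other, and it measures $\sigma_x$. There are $4^N\le e^{L/20}$ such tests. Their true expectations form the matrix
\begin{equation}
\Gamma_{xx'}=e^{-\|y_x\|_*^2/2}\;e^{-h\,x\cdot x'}\;e^{-\|z_{x'}\|_*^2/2}.
\end{equation}
The middle factor is the $N$th tensor power of
$\left(\begin{smallmatrix}1&1\\1&e^{-h}\end{smallmatrix}\right)$,
whose smallest singular value is at least $h/4$. Each outer factor is at least $e^{-n\gamma^2p/2}$. The smallest singular value of $\Gamma$ is thus at least $e^{-62pN}$. Any matrix of rank below $2^N$ differs from $\Gamma$ in some entry by at least $2^{-N}e^{-62pN}\ge2e^{-L/20}$.

In an MP network of bond dimension $r$, the maps $\mathcal A_\mu$ act as signs in each branch. Each of the two coherences of the register is then a bilinear pairing of two vectors in $\mathbb C^r$ at the cut, one depending on $x$ and the other on $x'$. The network's expectations form a matrix of rank at most $2r$, for any window position and any boundary vectors.

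If $2r<2^N$, the network fails a test, and Lemma~\ref{l3}(ii) shows that its error exceeds $\epsilon$. Hence $r\ge2^{N-1}$. Finally, $p\ge c(\tau L/n)^{1/3}$ gives $N\ge c(n/\tau)^{1/3}L^{2/3}$, which proves Theorem~\ref{t2}(b). \qed

\end{document}
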